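\documentclass[12pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Orthogonal Polynomials and Hankel Determinants without the Szeg\H{o} Condition: Rates for Arbitrary Measures, Regularity and Coulomb Fluid Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the squared norms $h_n$ of monic orthogonal polynomials, and the Hankel determinants $D_n$, when the Szeg\H{o} condition fails. For an \emph{arbitrary} measure on $[-1,1]$, we determine the size of $\ln(4^nh_n)$ and $n^{-1}\ln(2^{n(n-1)}D_n)$ up to absolute constants and a bounded dilation of $n$. The answer is a Szeg\H{o} integral in which $-\ln w$ is replaced by an effective potential, defined from the masses of intervals by a capacity test of Wiener type. The same theorem holds on the unit circle, where it answers a question of Borichev, Kononova and Sodin.

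We also show that a compactly supported measure in the plane is regular if and only if
$$
\cp\{z:\ \mu(\overline{D}(z,r))\geq r^3\}\to\cp(\operatorname{supp}\mu),\qquad r\to0.
$$
On an interval, the sufficient criterion $\Lambda^*$ of Stahl and Totik turns out to be necessary. Finally, we prove Szeg\H{o} type asymptotics, with the constants, for every weight $\e^{-1/g}$ with $g$ H\"older continuous and of the Szeg\H{o} class. No convexity is assumed, and the equilibrium measure may have any number of cuts.
\end{abstract}

$\mathbf{Keywords}$: Orthogonal polynomials; Hankel determinant; Szeg\H{o} minimum problem;

Regular measures; Logarithmic capacity; Coulomb fluid.

$\mathbf{Mathematics\:\: Subject\:\: Classification\:\: 2020}$: 42C05, 31A15, 41A60, 60G25.

\section{Introduction}
The behavior of orthogonal polynomials of large degree is a basic question in approximation theory, prediction theory and random matrix theory. Let $\mu$ be a finite positive measure on $[-1,1]$ with infinite support, and let $w$ be the density of its absolutely continuous part. If
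\be\label{sz}
\int_{-1}^{1}\frac{\ln w(x)}{\sqrt{1-x^2}}dx>-\infty,
\ee
then this integral governs the norms of the polynomials and the Hankel determinants \cite{Szego}. It is natural to ask what takes its place when it diverges.

Answers are known for special classes. Lubinsky and Saff \cite{LS}, Totik \cite{Totik94} and Levin and Lubinsky \cite{LL} obtained strong asymptotics for exponential weights. Their hypotheses, of convexity and smoothness type, ensure that the equilibrium measure lives on one interval and has a well-behaved density. See \cite{DY} for recent work on varying weights. Min and Chen \cite{MC} considered the Pollaczek-Jacobi type weight
\be\label{pj}
w(x)=(1-x^2)^\alpha\e^{-\frac{t}{1-x^2}},\qquad \alpha>0,\;\;t>0.
\ee
They derived large $n$ expansions from difference equations, taking the form of the expansions from Dyson's Coulomb fluid approximation \cite{ChenIsmail}.

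On the unit circle, the same question asks how fast the prediction error of a deterministic stationary process tends to zero, and it goes back to Rosenblatt \cite{Ros}. Borichev, Kononova and Sodin \cite[Question 1]{BKS1} posed it for a general measure. They found the order of the logarithm of the error for several classes of weights with deep zeros, and studied classes of singular measures in \cite{BKS2}.

For general measures, even the leading exponential order has been understood only through separate sufficient and necessary conditions. Measures with the expected $n$th root behavior are called regular. Sufficient conditions were given by Erd\H{o}s and Tur\'an, Widom, Ullman, and Stahl and Totik; see \cite[Chapter 4]{ST}. Totik's survey \cite{Totik05} records that no necessary and sufficient condition in terms of the size of the measure was known; see also \cite{BLPW}.

In this paper, we treat these three problems. Let $P_n$ be the monic orthogonal polynomials,
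$$
\int P_j(x)P_k(x)d\mu(x)=h_k\delta_{jk},\qquad j,k=0,1,2,\ldots.
$$
With $\Delta(x_1,\ldots,x_n)=\prod_{i<j}(x_j-x_i)$, the Hankel determinant is
\be\label{hankel}
D_n:=\det\left(\int x^{i+j}d\mu(x)\right)_{i,j=0}^{n-1}=\prod_{k=0}^{n-1}h_k=\frac{1}{n!}\int|\Delta|^2d\mu^{\otimes n}.
\ee

Our main result, Theorem \ref{main}, makes no assumption on $\mu$. We attach to $\mu$ an effective potential $V_n(\theta)$, where $x=\cos\theta$, and show that both
$$
-\ln(4^nh_n)\qquad\text{and}\qquad-\frac1n\ln\big(2^{n(n-1)}D_n\big)
$$
are comparable with $\int V_n\,d\theta$, up to a bounded dilation of $n$. Roughly speaking, $V_n(\theta)$ is the largest level $\la$ such that the set where $\mu$ has density at least $\e^{-\la}$ is of small relative capacity within distance $\la/n$ of $\theta$. Theorem \ref{reg} characterizes the regular measures with an arbitrary compact support in the plane. Theorem \ref{fluid} proves the Coulomb fluid formulas for $h_n$ and $P_n$, up to a factor $1+o(1)$, for a large class of weights that includes (\ref{pj}).

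The method rests on a classical form of the extremal problem, in which one maximizes the logarithmic integral of a nonnegative polynomial. Nonnegative polynomials can be added, and the logarithm of a sum dominates the logarithm of each term. Hence it is enough to construct polynomials that work locally, at one place and one level at a time.

The paper is organized as follows. Section 2 contains the extremal problem and a discretization lemma. In Section 3, we prove the two-sided estimate and give two applications. Section 4 deals with regular measures. In Section 5, we obtain the precise asymptotics of the norms, the polynomials and the Hankel determinant.

\section{Extremal Problem and Discretization of Potentials}
Throughout, $dm=d\theta/2\pi$ on the unit circle, and $\cp$ denotes logarithmic capacity, so that $\cp I=|I|/4$ for an interval $I$. We use the standard facts of potential theory in \cite{Ransford,SaffTotik}. The letters $c$ and $C$ denote positive constants that may change from line to line.

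Let $\nu$ be a finite positive measure on the circle with infinite support. Let $\Phi_n$ be its monic orthogonal polynomials, $\Phi_n^*(\zeta)=\zeta^n\overline{\Phi_n(1/\bar\zeta)}$, and
$$
e_n:=\int|\Phi_n|^2d\nu,\qquad \varphi_n:=\Phi_n/\sqrt{e_n},\qquad K_n(\theta):=\sum_{k=0}^n|\varphi_k(\e^{i\theta})|^2 .
$$
We recall some facts from \cite{Simon,Szego}. The number $e_n$ is the least value of $\int|P|^2d\nu$ over monic $P$ of degree $n$. The zeros of $\Phi_n$ lie in the open unit disc, and $e_n=(1-|\Phi_n(0)|^2)e_{n-1}\leq e_{n-1}$. Also, $K_n(\theta)$ is the maximum of $|P(\e^{i\theta})|^2/\int|P|^2d\nu$ over $\deg P\leq n$.

To a measure $\mu$ on $[-1,1]$ we associate the even measure $\nu$ with $\int f(\cos\theta)d\nu=\int fd\mu$. Then $\Phi_n$ has real coefficients. For $n\geq1$ and $z=(\zeta+\zeta^{-1})/2$, Szeg\H{o}'s relations \cite[Theorem 11.5]{Szego} read
\be\label{map}
P_n(z)=\frac{\Phi_{2n}(\zeta)+\Phi_{2n}^*(\zeta)}{(2\zeta)^n(1+\Phi_{2n}(0))},\qquad
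4^nh_n=\frac{2e_{2n}}{1+\Phi_{2n}(0)}=2(1-\Phi_{2n}(0))e_{2n-1}.
\ee
In particular,
\be\label{he}
e_{2n}\leq4^nh_n\leq4e_n,\qquad n\geq0.
\ee

The first lemma is classical. It is the principle behind the use of one-sided approximation of $1/w$ in the theory of exponential weights \cite{LS,LL}.

\begin{lemma}\label{ext}
Let $T\not\equiv0$ be a nonnegative trigonometric polynomial of degree at most $n$. Then
\be\label{ext1}
\int\ln T\,dm\leq\ln\frac1{e_n}+\ln\int Td\nu,
\ee
with equality for $T=|\varphi_n|^2$. Moreover,
\be\label{ext2}
\ln\frac1{e_n}\leq\int\ln\frac{K_{2n}}{n+1}\,dm.
\ee
\end{lemma}
\begin{proof}
By the Fej\'er-Riesz theorem, $T=|P|^2$, where $P=a\zeta^n+\cdots$ has degree $n$ and all its zeros in the closed unit disc. Then $\int\ln T\,dm=\ln|a|^2$ and $\int Td\nu\geq|a|^2e_n$, with equality for $P=\varphi_n$. This proves the first claim. It follows that $\int\ln|\varphi_k|^2dm=\ln(1/e_k)\geq\ln(1/e_n)$ for $n\leq k\leq2n$. Averaging over these $k$ and using the concavity of the logarithm gives (\ref{ext2}).
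\end{proof}

Next we replace a potential by a polynomial. Discretizing and then moving off the real axis is a standard device; cf. \cite{Totik94}. We need a version that is uniform over all measures.

\begin{lemma}\label{disc}
Let $\s$ be a positive measure on $[-1,1]$ of integer mass $k\geq1$, and let $U(z)=\int\ln|z-s|d\s(s)$. Let $0<\rho\leq1$ and $y=\rho/k^2$. There is a monic polynomial $q$ of degree $k$, with zeros in $[-1,1]$, such that
\be\label{disc1}
\frac y3\,\e^{U(x)}\leq|q(x+iy)|\leq\frac Cy\exp\Big(\sup_JU\Big)
\ee
for every $x\in[-1,1]$ and every closed interval $J\ni x$ of length $\rho$. Here $C$ is absolute.
\end{lemma}
\begin{proof}
Let $N(s)=\s([-1,s])$, and let the zeros of $q$ have the counting function $\lfloor N(s)+\frac12\rfloor$. This differs from $N$ by at most $\frac12$, and both equal $k$ at $s=1$. The total variation of $s\mapsto\ln|x+iy-s|$ on $[-1,1]$ is at most $2\ln(3/y)$. Integration by parts therefore gives
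$$
\big|\ln|q(x+iy)|-U(x+iy)\big|\leq\ln(3/y).
$$
Clearly $U(x+iy)\geq U(x)$. By the maximum principle, $U\leq\sup_JU+kg_J$, where $g_J$ is the Green function of the complement of $J$ with pole at infinity. Since $g_J(x+iy)\leq C\sqrt{y/\rho}=C/k$, the lemma follows.
\end{proof}

We will use the following consequence. Let $E\subset[-1,1]$ be compact, and suppose that every point of a set $Y$ lies in an interval of length $\rho\leq1$ contained in $E$. Then for each $k\geq1$ there is a monic $q$ of degree $k$, with zeros in $[-1,1]$, such that
\be\label{cheb}
|q(x)|\leq Ck^2\rho^{-1}(\cp E)^k,\qquad x\in Y.
\ee
This is vacuous if $Y$ is empty. Otherwise, take for $\s$ the equilibrium measure of $E$ multiplied by $k$. Then $U=k\ln\cp E$ on every nondegenerate interval in $E$, and $|q(x)|\leq|q(x+iy)|$.

We also recall that an entire function $f$ of exponential type at most $a$, bounded on $\R$, satisfies \cite[Chapter III]{Koosis}
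\be\label{poisson}
\ln|f(x+iy)|\leq a|y|+\frac1\pi\int_{\R}\frac{|y|\ln|f(s)|}{(x-s)^2+y^2}ds,\qquad y\neq0.
\ee

\section{Effective Potential and Two-Sided Estimates for Arbitrary Measures}
In this section, $\nu$ is any probability measure on the circle with infinite support. We also regard it as a $2\pi$-periodic measure on $\R$. Fix $0<\kappa\leq\frac12$; the reader may take $\kappa=\frac12$. For real $n\geq1$ and $\la\geq1$, define the closed set
\be\label{En}
E_n(\la):=\Big\{x\in\R:\ \nu([x-r,x+r])\geq r\e^{-\la}\Big\},\qquad r=\frac{\e^{-\la}}{n}.
\ee
We call $\theta$ an $(n,\la)$-\emph{thin point} if
\be\label{thin}
\cp\big(E_n(\la)\cap I\big)<\kappa\cp I,\qquad I=\Big[\theta-\frac\la n,\theta+\frac\la n\Big].
\ee
The \emph{effective potential} and its integral are
\be\label{Vn}
V_n(\theta):=\sup\big(\{1\}\cup\{\la\geq1:\ \theta\text{ is }(n,\la)\text{-thin}\}\big),\qquad \mathcal I_n:=\int V_n\,dm .
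\ee
Capacity is continuous along decreasing sequences of compact sets. Hence the $(n,\la)$-thin points form an open set, and $V_n$ is lower semicontinuous.

If $d\nu=Wdm$ with $W$ continuous and positive, then $V_n\to\max(1,\ln(\pi/W))$. Thus $\mathcal I_n$ is a finite $n$ version of the Szeg\H{o} integral.

We first show that every thin point produces a function that is large near it and small in $L^2(\nu)$.

\begin{lemma}\label{peak}
There are absolute constants $\la_0$ and $c$ with the following property. Let $\theta$ be $(n,\la)$-thin with $\la\geq\la_0$, and put $R=\la/n$. Then there is a real entire function $f$ of exponential type at most $250n$, with $f(x)=O(1/|x|)$ on $\R$, such that
\be\label{peak1}
\int_\R f^2d\nu\leq5\e^{-\la/2}\left(R+\int_\R\frac{d\nu(x)}{1+(x-\theta)^2/R^2}\right),
\ee
and $f^2\geq\e^{\la/4}$ on a subset of $[\theta-2R,\theta+2R]$ of length at least $cR$.
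\end{lemma}
\begin{proof}
Let $r$ and $I$ be as in (\ref{En}) and (\ref{thin}), and set
$$
Y=\big\{x\in I:\ \nu([x-r/2,x+r/2])\geq r\e^{-\la}\big\}.
$$
Cover $I$ by at most $5R/r$ intervals of length $r/2$. Each one that meets $I\setminus Y$ has mass less than $r\e^{-\la}$. So
\be\label{light}
\nu(I\setminus Y)\leq5R\e^{-\la}.
\ee
Every point of $Y$ lies in an interval of length $r/2$ contained in $E_n(\la)\cap I$.

We pass to the variable $u=(x-\theta)/R$. Then $I$ becomes $[-1,1]$, and $E_n(\la)\cap I$ becomes a set of capacity less than $\frac14$. Apply (\ref{cheb}) with $\rho=\e^{-\la}/(2\la)$ and $k=\lceil4\la\rceil$. Since $(4/3)^4>\e$, for large $\la_0$ we obtain a monic $q$ of degree $k$, with zeros in $[-1,1]$, such that $|q|\leq3^{-k}$ on $Y$. By Chebyshev's theorem, $|q(u_1)|\geq0.45^k$ at some $u_1\in[-0.9,0.9]$. Define
$$
G(u)=3^kq(u)\left(\frac{\sin25(u-u_1)}{25(u-u_1)}\right)^{2k}.
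$$
This function has exponential type $50k\leq250\la$. For real $|u|\geq1$ we have $|q(u)|\leq(2|u|)^k$ and $|u-u_1|\geq|u|/10$, so $|G(u)|\leq(0.96/|u|)^k$. Consequently,
\be\label{Gs}
G(u)^2\leq\frac2{1+u^2}\qquad\text{on $Y$ and outside $I$.}
\ee
On the other hand, $|G(u_1)|\geq1.35^k\geq\e^{\la}$. Hence $|G|$ attains its maximum over $\R$ at some $u_0\in[-1,1]$. Put $H=G/G(u_0)$ and $f(x)=\e^{\la/4}H(u)$. Since $|H|\leq1$ on $\R$ and $|G(u_0)|\geq\e^\la$, the bounds (\ref{light}) and (\ref{Gs}) give (\ref{peak1}).

By the product formula for the sine, $H$ is a product of real linear factors. Therefore $|H(u_0+iy)|\geq|H(u_0)|=1$ for $y>0$. As $\ln|H|\leq0$ on $\R$, (\ref{poisson}) yields
$$
\frac1{2y}\int_{u_0-y}^{u_0+y}\ln\frac1{|H(u)|}\,du\leq250\pi\la y .
$$
Take $y=1/(4000\pi)$. Then $|H|\geq\e^{-\la/8}$ on at least half of $[u_0-y,u_0+y]$, and there $f^2\geq\e^{\la/4}$.
\end{proof}

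Conversely, a large value of the kernel $K_n$ forces the presence of thin points. Let $\mathcal M$ denote the centered Hardy-Littlewood maximal operator on $\R$.

\begin{lemma}\label{kernel}
There is $b_0=b_0(\kappa)$ such that, for all real $b\geq b_0$, all integers $n\geq1$ and all $\theta$,
$$
\ln\frac{K_n(\theta)}n\leq C(b)\Big(\mathcal M\sqrt{V_{bn}}\,(\theta)\Big)^2 .
$$
\end{lemma}
\begin{proof}
Choose $P$ of degree at most $n$ with $\int|P|^2d\nu=1/n$ over one period and $|P(\e^{i\theta})|^2=K_n(\theta)/n$. Put $f(z)=P(\e^{iz})$ and $s=\ln|f(\theta)|$. Since $V_{bn}\geq1$, we may assume that $s$ exceeds a large constant depending on $b$.

We begin by moving to a point around which $f$ grows slowly. Let $x_0$ maximize
$$
(\ln^+|f(x)|)^{3/2}-s^{1/2}n|x-\theta|
$$
over $\R$, and put $s_0=\ln|f(x_0)|$. Comparison with $x=\theta$ shows that
\be\label{near}
s_0\geq s,\qquad n|x_0-\theta|\leq s_0^{3/2}s^{-1/2}.
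\ee
Comparison with any real $x$ gives $(\ln^+|f(x)|)^{3/2}\leq s_0^{3/2}+s_0^{1/2}n|x-x_0|$, and so
$$
\ln|f(x)|\leq s_0+s_0^{1/3}(n|x-x_0|)^{2/3}.
$$
The Poisson integral of $|x|^{2/3}$ in the upper half-plane is $2\Re(-iz)^{2/3}\leq2|z|^{2/3}$. Thus (\ref{poisson}) gives
$$
\ln|f(z)|\leq s_0+n|z-x_0|+2s_0^{1/3}(n|z-x_0|)^{2/3},\qquad z\in\mathbb C.
$$
Set
$$
\la=\frac{s_0}2,\qquad R=\frac\la{bn},\qquad r=\frac{\e^{-\la}}{bn},\qquad\eta=11b^{-2/3}.
$$
Then
\be\label{slow}
\ln|f(z)|\leq(2+\eta)\la,\qquad|z-x_0|\leq4R.
\ee

We claim that every $\theta'\in[x_0-R,x_0+R]$ is $(bn,\la)$-thin. Let $E=E_{bn}(\la)\cap[\theta'-R,\theta'+R]$ and $x\in E$. The interval $[x-r,x+r]$ has mass at least $\e^{-2\la}/(bn)$, so it contains a point where $|f|^2\leq b\e^{2\la}$. By (\ref{slow}) and Cauchy's estimate, $|f'|\leq\e^{(2+\eta)\la}/R$ on this interval. Since $r/R\leq\e^{-\la}$ and $\la$ is large,
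\be\label{small}
|f(x)|\leq\sqrt b\,\e^\la+\e^{(1+\eta)\la}\leq\e^{(3/2+\eta)\la},\qquad x\in E.
\ee

Suppose that $\cp E\geq\kappa R/2$. Use the variable $u=(z-x_0)/(4R)$, in which $E\subset[-\frac12,\frac12]$ and $\cp E\geq\kappa/8$. Let $\omega$ be the equilibrium measure of $E$. Its Green potential
$$
p(u)=\int\ln\left|\frac{1-u\xi}{u-\xi}\right|d\omega(\xi)
$$
vanishes on the unit circle and is harmonic in the disc off $E$. We have $p(0)\geq\ln2$, and $p\leq\ln(12/\kappa)$ in the disc by Frostman's theorem. The function $(2+\eta)\la-\ln|f|$ is superharmonic. It is nonnegative in the disc by (\ref{slow}), and at least $\la/2$ on $E$ by (\ref{small}). By the minimum principle, it dominates $\la p/(2\ln(12/\kappa))$. At $u=0$ this says
$$
\eta\geq\frac{\ln2}{2\ln(12/\kappa)},
$$
which is false if $b_0$ is large. The claim follows.

Hence $V_{bn}\geq\la$ on $[x_0-R,x_0+R]$. By (\ref{near}), this interval lies within distance $3bR(2\la/s)^{1/2}$ of $\theta$. Therefore
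$$
\mathcal M\sqrt{V_{bn}}\,(\theta)\geq\frac{\sqrt\la}{3b(2\la/s)^{1/2}}=\frac{\sqrt s}{3\sqrt2\,b}.
$$
Since $2s=\ln(K_n(\theta)/n)$, the proof is complete.
\end{proof}

We are now ready for the main theorem.

\begin{theorem}\label{main}
There are an integer $B$ and a constant $C$, depending only on $\kappa$, such that the following holds. For every probability measure $\nu$ on the circle with infinite support, the quantity $X_n=\ln(1/e_n)$ satisfies
\be\label{two}
X_n\leq C\,\mathcal I_{Bn},\qquad X_{Bn}\geq C^{-1}\mathcal I_n-C,\qquad n=1,2,\ldots.
\ee
If $\nu$ is associated with a probability measure $\mu$ on $[-1,1]$, then (\ref{two}) also holds for
$$
X_n=-\ln(4^nh_n)\qquad\text{and for}\qquad X_n=-\frac1n\ln\big(2^{n(n-1)}D_n\big).
$$
\end{theorem}
\begin{proof}
Fix an integer $B\geq\max(4b_0,1000)$. We use (\ref{ext2}), Lemma \ref{kernel} with $b=B/4$, and the $L^2$ boundedness of $\mathcal M$ on periodic functions. This gives
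\be\label{up}
\ln\frac1{e_{2n}}\leq\ln2+\int\ln\frac{K_{4n}}{4n}\,dm\leq C\,\mathcal I_{Bn}.
\ee

Next we prove that
\be\label{low}
\mathcal I_n\leq C+C\ln\frac1{e_{500n}}.
\ee
Fix $j_0\geq0$ with $2^{j_0}\geq\la_0$. For $j\geq j_0$, let $\Omega_j$ be the open set of points of the circle that are $(n,\la)$-thin for some $\la\in[2^j,2^{j+1})$. Then
\be\label{layer}
\mathcal I_n\leq2^{j_0}+\sum_{j\geq j_0}2^{j+1}m(\Omega_j).
\ee
Fix $j$ and put $\ell=2^j/n$. Choose a maximal family of points $\theta_1,\ldots,\theta_N\in\Omega_j$ whose mutual distances along the circle are at least $\ell$. By maximality, $m(\Omega_j)\leq N\min(1,\ell)$. Let $f_i$ and $R_i\in[\ell,2\ell)$ be given by Lemma \ref{peak} for $\theta_i$, and define
$$
T_j(x)=\sum_{i=1}^N\sum_{l\in\mathbb Z}f_i(x+2\pi l)^2 .
$$
By the Paley-Wiener theorem, $T_j$ is a nonnegative trigonometric polynomial of degree at most $500n$.

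The points $\theta_i-2\pi l$ are $\min(\ell,2\pi)$-separated on $\R$. Hence, for all $x$,
\be\label{overlap}
\sum_{i,l}\frac1{1+(x+2\pi l-\theta_i)^2/R_i^2}\leq C(1+\ell),\qquad\sum_iR_i\leq C(1+\ell).
\ee
Since $\ell\leq2^j$, (\ref{peak1}) and (\ref{overlap}) show that the integral of $T_j$ over the circle satisfies
$$
\int T_jd\nu=\sum_i\int_\R f_i^2d\nu\leq C2^j\exp(-2^{j-1}).
$$
By (\ref{overlap}) again, the intervals $[\theta_i-2R_i,\theta_i+2R_i]$, reduced modulo $2\pi$, cover each point at most $C(1+\ell)$ times. So the set $\Gamma_j=\{\ln T_j\geq2^{j-2}\}$ has measure
$$
m(\Gamma_j)\geq\frac{cN\ell}{1+\ell}\geq c\,m(\Omega_j).
$$

Now take $T=1+\sum_{j=j_0}^{j_1}T_j$. Then $\int Td\nu\leq C$, uniformly in $j_1$. At each point, considering the largest $j\leq j_1$ for which the point lies in $\Gamma_j$, we see that $\ln T\geq\frac18\sum_{j=j_0}^{j_1}2^j\mathbf 1_{\Gamma_j}$. Thus (\ref{ext1}) gives
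$$
c\sum_{j=j_0}^{j_1}2^jm(\Omega_j)\leq\ln\frac1{e_{500n}}+C.
$$
Letting $j_1\to\infty$ and using (\ref{layer}), we obtain (\ref{low}).

Finally, $e_n$ decreases from $e_0=1$. By (\ref{hankel}) and (\ref{he}), each of the three choices of $X_n$ satisfies
$$
\frac12\ln\frac1{e_{\lfloor n/2\rfloor}}-\ln4\leq X_n\leq\ln\frac1{e_{2n}} .
$$
So (\ref{two}) follows from (\ref{up}) and (\ref{low}).
\end{proof}

\begin{remark}
Theorem \ref{main} gives orders of magnitude, not asymptotic equalities. The dilation of $n$ reflects the fact that $e_n$ can drop arbitrarily in one step. For example, let $\nu$ be $\ep m$ plus masses $(1-\ep)/N$ at the $N$th roots of unity. Then $e_{N-1}=1$ and $e_N\leq2\ep$.
\end{remark}

We give two applications. The first says that the rate of decay is a metric property of the measure, although polynomials are not preserved by changes of variable.

\begin{theorem}
Let $\phi$ be an $L$-bi-Lipschitz homeomorphism of the circle, for the arc length distance, and let $\tilde\nu$ be the image of $\nu$. There is an integer $C=C(L)$ such that
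$$
\ln\frac1{e_n(\nu)}\leq C+C\ln\frac1{e_{Cn}(\tilde\nu)},\qquad n\geq1.
$$
\end{theorem}
\begin{proof}
We may take $L$ to be an integer, and we lift $\phi$ to $\R$. Use $\kappa=1/(4L^3)$ for $\nu$ and $\kappa=\frac12$ for $\tilde\nu$. Let $\theta$ be $(n,\la)$-thin for $\nu$, with interval $I$ and $\la\geq2+2\ln L$. Put $n'=L^2n$ and $\la'=\la-\ln L\geq\la/2$.

In (\ref{En}), the radius for $(n',\la')$ is $r/L$, and the mass threshold is unchanged. Hence $\tilde E_{n'}(\la')\subset\phi(E_n(\la))$. The interval $I'$ of radius $\la'/n'$ about $\phi(\theta)$ lies in $\phi(I)$. An $L$-Lipschitz map multiplies capacity by at most $L$, so
$$
\cp\big(\tilde E_{n'}(\la')\cap I'\big)<\frac{\la}{8L^2n}\leq\frac12\cp I'.
$$
Thus $V_n\leq2\tilde V_{n'}\circ\phi+2+2\ln L$, and $\mathcal I_n\leq C\tilde{\mathcal I}_{L^2n}$. Apply (\ref{two}) to both measures.
\end{proof}

The second application concerns deep zeros on fractal sets. Let $Z$ be a nonempty closed subset of the circle and $\delta(\theta)=\operatorname{dist}(\theta,Z)$. Assume that, for some $0\leq d<1$,
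\be\label{ahl}
|I\cap\{\delta<s\}|\asymp|I|^ds^{1-d}
\ee
for all arcs $I$ centered on $Z$ and all $0<s\leq|I|$. This holds for finite sets with $d=0$, and for the middle-thirds Cantor set with $d=\ln2/\ln3$.

\begin{theorem}
Let $d\nu=c\exp(-\delta^{-p})dm$ with $p>1-d$. Then, as $n\to\infty$,
$$
\ln\frac1{e_n}\asymp n^{\frac{p+d-1}{p+1}}.
$$
\end{theorem}
\begin{proof}
For large $\la$ and all $n\geq1$, we have
$$
\{\delta\geq2\la^{-1/p}\}\subset E_n(\la)\subset\{\delta\geq\tfrac12\la^{-1/p}\}.
$$
So $\theta$ is $(n,\la)$-thin whenever $\delta(\theta)+\la/n<\frac12\la^{-1/p}$. Conversely, the capacity of a compact subset of $\R$ is at least a quarter of its length. At a thin point, more than half of $I$ therefore lies in $\{\delta<2\la^{-1/p}\}$. For large $\la$, (\ref{ahl}) then forces $\delta(\theta)+\la/n\leq C\la^{-1/p}$. Hence $V_n\asymp\min(\delta^{-p},n^{p/(p+1)})$. Integrate, using $m\{\delta<s\}\asymp s^{1-d}$, and apply (\ref{two}).
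\end{proof}

\begin{remark}
For Cantor sets, \cite{BKS1} determines the order at the borderline $p=1-d$, where it is $\ln n$. For a single zero, the formula above is in \cite{BKS1}. The values $p=2$, $d=0$ give the scale $n^{1/3}$ found in \cite{MC} for the weight (\ref{pj}).
\end{remark}

\section{Capacity and Regular Measures}
By Theorem \ref{main}, $h_n^{1/2n}\to\frac12$ if and only if $\mathcal I_n=o(n)$. At this exponential scale, the local tests can be replaced by a single global one, and the support can be arbitrary.

In this section, $\mu$ is a probability measure with compact infinite support $S\subset\mathbb C$. We write $h_n$ for the squared norm of its monic orthogonal polynomial of degree $n$, and define $D_n$ by the last two expressions in (\ref{hankel}), which remain equal. One always has $\limsup h_n^{1/2n}\leq\cp S$. The measure is \emph{regular} if $h_n^{1/2n}\to\cp S$ \cite{ST}.

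\begin{theorem}\label{reg}
Fix any $a>0$ and $L>2$, and let
$$
E_r=\{z\in\mathbb C:\ \mu(\overline D(z,r))\geq ar^L\}.
$$
Then $\mu$ is regular if and only if $\cp E_r\to\cp S$ as $r\to0$. If $S$ is a finite union of nondegenerate real intervals, the same holds with $E_r\cap S$ in place of $E_r$.
\end{theorem}
\begin{proof}
Write $\gamma=\cp S$. The compact set $E_r$ lies within distance $r$ of $S$, so $\limsup\cp E_r\leq\gamma$. If $\gamma=0$, both conditions always hold. Let $\gamma>0$. Since $a$ is arbitrary, we may dilate and assume that $S\subset\overline D(0,\frac14)$. Then $h_n$ is decreasing. Also, for small $r$, deleting points from a configuration in $S\cup E_r$ does not decrease $|\Delta|$.

Regularity is equivalent to
\be\label{regD}
n^{-2}\ln D_n\to\ln\gamma.
\ee
One direction is clear from (\ref{hankel}). For the other, apply (\ref{regD}) to $D_N\leq D_nh_n^{N-n}$ with $N=\lceil(1+\ep)n\rceil$. This gives $\liminf n^{-1}\ln h_n\geq(2+\ep)\ln\gamma$ for every $\ep>0$.

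\emph{Necessity.} Assume (\ref{regD}). Fix $0<\ep<1$, put $n=\lceil\ep^{-1}\ln(1/r)\rceil$, and let $r\to0$. Define
$$
Y=\{z\in S:\ \mu(\overline D(z,r/2))\geq ar^L\}.
$$
Covering $S$ by $O(r^{-2})$ sets of diameter $r/2$ shows that $\mu(S\setminus Y)\leq Cr^{L-2}$. The configurations in $S^n$ with at least $\ep n$ points outside $Y$ therefore have measure at most
$$
2^n(Cr^{L-2})^{\ep n}=\exp\big(-(L-2)\ep^2n^2+O(n)\big).
$$
By the Fekete-Szeg\H{o} theorem, $\max_{S^n}|\Delta|^2=\gamma^{n^2}\e^{o(n^2)}$. In view of (\ref{regD}), these configurations contribute a vanishing share of the integral in (\ref{hankel}). So some other configuration has $|\Delta|^2\geq\gamma^{n^2}\e^{-o(n^2)}$. Deleting its points outside $Y$, we get $z_1,\ldots,z_k\in Y$ with $(1-\ep)n\leq k\leq n$ and
\be\label{conf}
\ln|\Delta(z_1,\ldots,z_k)|^2\geq n^2(\ln\gamma-o(1)).
\ee

Let $\omega_i$ be the uniform probability measure on the circle $|z-z_i|=r/2$, which lies in $E_r$. The integral $\iint\ln|z-\xi|d\omega_i(z)d\omega_j(\xi)$ equals $\ln(r/2)$ for $i=j$. By subharmonicity, it is at least $\ln|z_i-z_j|$ for $i\neq j$. Testing the capacity with $k^{-1}\sum\omega_i$, we find
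$$
k^2\ln\cp E_r\geq\ln|\Delta|^2+k\ln(r/2)\geq n^2(\ln\gamma-\ep-o(1)).
$$
Thus $\liminf\ln\cp E_r\geq(1-\ep)^{-2}(\ln\gamma-\ep)$, and we let $\ep\to0$.

Suppose now that $S$ is a finite union of intervals. For small $r$, every point of $Y$ lies in an interval of length $r/2$ contained in $E_r\cap S$. Write $\Delta=\det(q_{j-1}(z_i))_{i,j=1}^k$, with $q_0=1$ and the monic polynomials $q_j$ from (\ref{cheb}). Then
$$
|\Delta|^2\leq(Ck^3/r)^{2k}\big(\cp(E_r\cap S)\big)^{k(k-1)}.
$$
Together with (\ref{conf}), this gives $\cp(E_r\cap S)\to\gamma$ in the same way.

\emph{Sufficiency.} It is enough to assume that $\cp E_r\to\gamma$. Let $\omega_r$ and $\omega$ be the equilibrium measures of $E_r$ and $S$. Any weak limit point of $\omega_r$ is carried by $S$ and has energy at most $\ln(1/\gamma)$. So $\omega_r\to\omega$, and the energies converge. For fixed $\delta>0$, the kernel $\ln^+(\delta/|z-\xi|)$ differs from $\ln(1/|z-\xi|)$ by a continuous function. Hence
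$$
\iint\ln^+\frac\delta{|z-\xi|}\,d\omega_rd\omega_r\to\iint\ln^+\frac\delta{|z-\xi|}\,d\omega d\omega .
$$
The right side tends to $0$ with $\delta$. It follows that
\be\label{close}
(\omega_r\times\omega_r)\{|z-\xi|\leq\sqrt r\}=o\big(1/\ln(1/r)\big).
\ee

Fix $\ep>0$ and let $k\to\infty$. Put $n=\lceil(1+\ep)k\rceil$ and $r=\e^{-\ep n}$, and draw $n$ independent points from $\omega_r$. By (\ref{close}), the expected number of pairs at distance at most $\sqrt r$ is $o(n)$. The nonnegative variable $-\ln|\Delta|^2$ has mean $n(n-1)\ln(1/\cp E_r)$. By Markov's inequality, it is at most $1+\ep$ times its mean with probability at least $\ep/(1+\ep)$. For large $k$, some configuration has this property and at most $\ep k$ close pairs. Deleting points, we obtain $z_1,\ldots,z_k\in E_r$ with mutual distances greater than $\sqrt r$ and
$$
\ln|\Delta(z_1,\ldots,z_k)|^2\geq k^2\big((1+\ep)^3\ln\gamma-o(1)\big).
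$$
The discs $\overline D(z_i,r)$ are disjoint. Restricting the integral in (\ref{hankel}) to configurations with one point in each disc gives
$$
D_k\geq(ar^L)^k(1-2\sqrt r)^{k^2}|\Delta(z_1,\ldots,z_k)|^2.
$$
Therefore $\liminf k^{-2}\ln D_k\geq(1+\ep)^3\ln\gamma-L\ep(1+\ep)$. Letting $\ep\to0$ proves (\ref{regD}), since the upper bound always holds.
\end{proof}

\begin{remark}
The condition $\cp(E_r\cap S)\to\cp S$, with $a=1$ and some $L$, is the criterion $\Lambda^*$ of Stahl and Totik. They proved that it is sufficient when $S$ is regular for the Dirichlet problem \cite[Theorem 4.2.3]{ST}. The main point of Theorem \ref{reg} is the converse. Concentration of the integral (\ref{hankel}) near Fekete configurations is a standard tool in large deviation theory; see \cite{BLPW}.
\end{remark}

\section{Asymptotics of the Norms, the Polynomials and the Hankel Determinant}
We return to $[-1,1]$, and regard functions of $x$ as functions of $\theta$ through $x=\cos\theta$. Consider
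\be\label{class}
d\mu=\e^{-\vv}d\mu_0,\qquad\vv=1/g,
\ee
under the following assumptions.
\begin{itemize}
\item[(i)] The function $g\geq0$ is H\"older continuous on $[-1,1]$, of some order $0<\beta\leq1$, and satisfies (\ref{sz}) in place of $w$.
\item[(ii)] The measure $\mu_0$ is finite, and the density $w_0$ of its absolutely continuous part satisfies (\ref{sz}). For some $c,L>0$, we have $\mu_0(J)\geq c|J|^L$ for all intervals $J\subset[-1,1]$.
\end{itemize}
Thus we require $\ln\vv$ to be integrable with respect to $m$, where Szeg\H{o} requires this of $\vv$. Constants may now depend on $g$ and $\mu_0$.

The measure on the circle associated with $\mu_0$ has density $W_0=\pi w_0(\cos\theta)|\sin\theta|$ with respect to $m$. Its Szeg\H{o} function is
$$
\mathcal D(\zeta)=\exp\left(\frac12\int\frac{\e^{i\theta}+\zeta}{\e^{i\theta}-\zeta}\ln W_0\,dm\right),\qquad|\zeta|<1.
$$
For $d\mu_0=dx$, we have $\mathcal D(\zeta)^2=\frac\pi2(1-\zeta^2)$.

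As in the Coulomb fluid method \cite{ChenIsmail}, let $\s_n$ minimize
$$
F[\s]=\int\vv\,d\s-\iint\ln|x-y|\,d\s(x)d\s(y)
$$
among positive measures of mass $n$ on $[-1,1]$, and put $F_n=F[\s_n]$. By \cite[Theorem I.1.3]{SaffTotik}, there is a Lagrange multiplier $A_n$ such that
\be\label{el}
u_n(x):=A_n+2\int\ln|x-y|\,d\s_n(y)\leq\vv(x),\qquad x\in[-1,1],
\ee
with equality on $\operatorname{supp}\s_n$. There is no exceptional set, because $\e^{-\vv}$ is continuous and an interval is not thin, in the sense of potential theory, at any of its points. By \cite[Theorem III.2.1]{SaffTotik}, every polynomial $T$ of degree at most $2n$ satisfies
\be\label{dom}
|T|\leq\e^{\vv}\ \text{ on }\operatorname{supp}\s_n\quad\Longrightarrow\quad|T|\leq\e^{u_n}\ \text{ on }[-1,1].
\ee

Let $Q_n=|\varphi_{2n}(\e^{i\theta})|^2$. This is a polynomial in $x$ of degree at most $2n$, and $\int Q_nd\mu=1$. The first lemma gives crude bounds that hold everywhere.

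\begin{lemma}\label{crude}
For large $n$, we have $Q_n\leq n^C\e^{u_n}$ on $[-1,1]$. Moreover, there is a polynomial $T_1$ of degree $2n$ such that
$$
n^{-C}\e^{u_n}\leq T_1\leq n^{-1}\e^{\vv}\qquad\text{on }[-1,1].
$$
\end{lemma}
\begin{proof}
Integrate (\ref{el}) against the equilibrium measure of a fixed interval on which $\vv$ is bounded. This gives $A_n\leq Cn$, so $u_n\leq C_1n$ on $[-1,1]$. For $M\geq1$, the truncation $\vv_M=\min(\vv,M)=1/\max(g,1/M)$ satisfies
\be\label{hold}
|\vv_M(x)-\vv_M(y)|\leq CM^2|x-y|^\beta.
\ee
Take $M=C_1n+2$ and $\rho=n^{-3/\beta}$. Let $x\in J\subset[-1,1]$, where $J$ is a closed interval of length $\rho$. For large $n$, the oscillation of $\vv_M$ on $J$ is at most $1$. Hence
$$
\sup_Ju_n\leq\sup_J\vv_M\leq\vv(x)+1.
$$
Apply Lemma \ref{disc} to $\s_n$, with $y=\rho/n^2$. By (\ref{disc1}), the polynomial $T_1(x)=cn^{-1}y^2\e^{A_n}|q(x+iy)|^2$ has the required properties if $c$ is small.

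Now let $x\in\operatorname{supp}\s_n$. Then $\vv(x)\leq C_1n$, so $\vv=\vv_M\leq\vv(x)+1$ on $J$. By Markov's inequality for derivatives, $Q_n\geq\frac12\max_JQ_n$ on a subinterval of $J$ of length $\rho/(16n^2)$. Assumption (ii) and $\int Q_nd\mu=1$ then give $Q_n(x)\leq n^C\e^{\vv(x)}$. The first claim follows from (\ref{dom}).
\end{proof}

The second lemma gives precise bounds on the set $G_n=\{\vv\leq n^{\beta/8}\}$. By (i), its complement satisfies
\be\label{bad}
m(G_n^c)\ln n\leq\frac8\beta\int_{G_n^c}\ln\vv\,dm\to0.
\ee

\begin{lemma}\label{fine}
For large $n$, there is a polynomial $T_0$ of degree at most $n$ with $0<T_0\leq(1+o(1))\e^{\vv}$ on $[-1,1]$, such that
$$
\ln T_0=\vv+o(1),\qquad u_n=\vv+o(1),
$$
uniformly on $G_n$.
\end{lemma}
\begin{proof}
Let $M=n^{\beta/8}$ and $d=\lfloor\sqrt n\rfloor$. By (\ref{hold}) and Jackson's theorem, there is a real polynomial $p$ of degree at most $d$ with $|p-\vv_M|\leq CM^2d^{-\beta}\to0$ on $[-1,1]$. Put $T_0=\sum_{j=0}^dp^j/j!$. Since $M=o(d)$, we have $T_0-\e^p\to0$ uniformly. Thus $\ln T_0=\vv_M+o(1)$ on $[-1,1]$. By (\ref{el}) and (\ref{dom}), $\vv_M-o(1)\leq u_n\leq\vv$, and $\vv_M=\vv$ on $G_n$.
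\end{proof}

\begin{theorem}\label{fluid}
Let $\mu$ be given by (\ref{class}), with (i) and (ii). Then, as $n\to\infty$,
\begin{align}
h_n&=2\mathcal D(0)^2\e^{-A_n}(1+o(1)),\label{f1}\\
P_n(z)&=\frac{\mathcal D(0)}{\mathcal D(\zeta)}\exp\left(\int\ln(z-x)d\s_n(x)\right)(1+o(1)),\label{f2}\\
\ln D_n&=-F_n+n\ln\big(4\mathcal D(0)^2\big)+o(n).\label{f3}
\end{align}
In (\ref{f2}), $z=(\zeta+\zeta^{-1})/2$, and the error is locally uniform in $|\zeta|<1$.
\end{theorem}
\begin{proof}
We show that $\psi_n:=\ln Q_n-u_n+\ln W_0$ tends to $0$ in $L^1(m)$.

Fix $\ep>0$. By Szeg\H{o}'s theorem for $\mu_0$ \cite[Chapter 2]{Simon} and Lemma \ref{ext}, there is a polynomial $s>0$ on $[-1,1]$ with
$$
\int s\,d\mu_0=1,\qquad\int\ln(sW_0)dm\geq-\ep.
$$
For large $n$, the polynomial $T=sT_0+T_1$ has degree at most $2n$, and $\int Td\mu\leq1+o(1)$. We bound $T$ below by $sT_0$ on $G_n$, and by $T_1$ on $G_n^c$. Then Lemmas \ref{ext}, \ref{crude} and \ref{fine} give
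$$
\int\ln Q_n\,dm\geq\int\ln T\,dm-o(1)\geq\int u_n\,dm+\int_{G_n}\ln s\,dm-Cm(G_n^c)\ln n-o(1).
$$
By (\ref{bad}), and since $\ep$ is arbitrary,
\be\label{psi1}
\liminf\int\psi_n\,dm\geq0.
\ee
Lemma \ref{crude} gives $\psi_n\leq C\ln n+\ln W_0$. So, by (\ref{bad}),
\be\label{psi2}
\int_{G_n^c}\psi_n^+\,dm\to0.
\ee
On $G_n$, Lemma \ref{fine} gives $\e^{\psi_n}=(1+o(1))Q_n\e^{-\vv}W_0$, so $\int_{G_n}\e^{\psi_n}dm\leq1+o(1)$. Combining this with (\ref{psi1}) and (\ref{psi2}), we find
$$
\int_{G_n}\big(\e^{\psi_n}-1-\psi_n\big)dm\leq o(1).
$$
As $\e^x-1-x\geq c\min(x^2,|x|)$, it follows that $\int_{G_n}|\psi_n|dm\to0$. Thus $\int\psi_n^+dm\to0$, and (\ref{psi1}) yields $\psi_n\to0$ in $L^1(m)$.

Rakhmanov's theorem \cite[Chapter 9]{Simon} states that $\Phi_n(0)\to0$ if the density of $\nu$ is positive almost everywhere, as it is here. The Szeg\H{o} recursion then gives $\Phi_n/\Phi_n^*\to0$ locally uniformly in the disc. We have
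$$
\int\ln Q_n\,dm=\ln\frac1{e_{2n}},\qquad\int u_n\,dm=A_n-n\ln4,\qquad\int\ln W_0\,dm=\ln\mathcal D(0)^2.
$$
So (\ref{f1}) follows from $\int\psi_ndm\to0$ and (\ref{map}).

Next, the function
$$
\Phi_{2n}^*(\zeta)\,\frac{\mathcal D(\zeta)}{\mathcal D(0)}\exp\left(-\int\ln(1-2x\zeta+\zeta^2)d\s_n(x)\right)
$$
is outer and equals $1$ at $\zeta=0$. The logarithm of its squared modulus on the circle is $\psi_n-\int\psi_ndm$. Hence it tends to $1$ locally uniformly. Since $1-2x\zeta+\zeta^2=2\zeta(z-x)$, (\ref{map}) gives (\ref{f2}).

Finally, let $I(\eta)=-\iint\ln|x-y|d\eta d\eta$. Expanding the quadratic functional $F$ at $\s_k$ and using (\ref{el}), we have
$$
F_l\geq F_k+(l-k)A_k+I(\s_l-\s_k).
$$
If $|l-k|=1$, then $\pm(\s_l-\s_k)$ is the arcsine distribution plus a signed measure $\eta$ of total mass zero. Therefore $I(\s_l-\s_k)=\ln2+I(\eta)\geq\ln2$, and
$$
A_k+\ln2\leq F_{k+1}-F_k\leq A_{k+1}-\ln2.
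$$
By (\ref{map}) and Rakhmanov's theorem, $h_k/h_{k+1}\to4$. So (\ref{f1}) gives $A_{k+1}-A_k\to\ln4$, and then
$$
\ln h_k=\ln\big(4\mathcal D(0)^2\big)-(F_{k+1}-F_k)+o(1).
$$
Summing over $k<n$ proves (\ref{f3}).
\end{proof}

\begin{remark}
The proof uses no description of the support or the density of $\s_n$. It covers interior essential zeros, oscillating potentials such as $\vv=|x|^{-p}(2+\sin|x|^{-q})$, and $\vv=\operatorname{dist}(x,Z)^{-p}$ for the middle-thirds Cantor set $Z$, with any $p,q>0$. Generalized Jacobi factors and a singular part may be included in $\mu_0$.
\end{remark}

\begin{remark}
For the weight (\ref{pj}), take $d\mu_0=dx$ and $g=s/(t-\alpha s\ln s)$ with $s=1-x^2$. This $g$ is Lipschitz and satisfies (i). Inserting the expansions of $A_n$ and $F_n$ computed in \cite[Section 4]{MC}, we obtain
$$
h_n\sim\frac{\pi}{4^{n+\alpha}}\exp\left(-\frac{3t^{2/3}n^{1/3}}{2^{2/3}}\right),\qquad
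\ln D_n=-n^2\ln2-\frac{9\,t^{2/3}n^{4/3}}{4\times2^{2/3}}-(\alpha\ln4-\ln2\pi)n+o(n).
$$
So the value $\tilde c_1(\alpha)=\alpha\ln4$ conjectured at the end of \cite{MC} should be $\alpha\ln4-\ln2\pi$. Theorem \ref{fluid} does not reach the terms of $\ln D_n$ of order smaller than $n$.
\end{remark}

\end{document}
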